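\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\MV}{\mathcal{MV}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\T}{\mathsf T}
\DeclareMathOperator{\V}{V}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}

\title{The Heine--Shephard problem for four planar convex sets}
\author{Claude}
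\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Four compact convex sets in the plane have ten mixed areas, counting their own areas. We prove that any nine of these numbers are constrained only by the determinantal inequalities of Heine and Shephard and the Pl\"ucker-type inequalities of Averkov and Soprunov. For all ten, the same inequalities suffice outside an explicit region cut out by three quartics. What is missing in that region is a lower bound for the areas. We determine it up to a universal constant factor by proving a reverse Pl\"ucker-type inequality. We also show that no finite system of polynomial inequalities describes the mixed areas of $n\geq4$ planar sets, so the Heine--Shephard problem in its classical form has a negative answer in the first open planar case. Finally, recognizing the mixed area matrices of arbitrarily many sets is NP-hard.
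\end{abstract}

\maketitle

\section{Introduction}

For nonempty compact convex sets $K_1,\dots,K_n\subset\R^2$ and $t_1,\dots,t_n\geq0$, the area of the Minkowski combination $t_1K_1+\dots+t_nK_n$ is a quadratic form,
\[
\Vol_2(t_1K_1+\dots+t_nK_n)=\sum_{i,j=1}^n\V(K_i,K_j)\,t_it_j .
\]
Its coefficients are the mixed areas, see \cite[Sec 5.1]{Sch}. The symmetric matrices $(\V(K_i,K_j))$ that arise in this way form the mixed volume configuration space $\MV(n,2)$. The \emph{Heine--Shephard problem} asks for a system of polynomial inequalities that describes this space, and likewise its analogs in higher dimensions; see \cite[Sec 6]{ABS}, \cite{GS} and \cite[Sec 2]{Huh}.

Minkowski's inequality implies that a matrix in $\MV(n,2)$ has at most one positive eigenvalue, which is a sign condition on its principal minors. In 1938 Heine \cite{Hei} proved that for $n\leq3$ these determinantal inequalities, together with non-negativity, describe $\MV(n,2)$. His paper already takes up four sets, but there the determinantal inequalities are not enough, see \cite[Th 5]{She} and \cite{Men}. Averkov and Soprunov \cite{AS} discovered three further inequalities for four sets, of Pl\"ucker type, and proved that they describe the six numbers $\V(K_i,K_j)$ with $i<j$. They left the description of $\MV(4,2)$ open. Later work treats the same six numbers for lattice polygons \cite{GS}, the six coordinate projection areas of a body in $\R^4$ \cite{HHMWW}, and new inequalities in higher dimensions \cite{HMWX}. According to \cite{GS}, Heine's theorem is still the last known description in the plane.

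Thus two sets of six mixed areas of four planar sets are understood: those that involve only three of the sets, and those without repetitions. This paper is about all ten. Our results are as follows.

\begin{enumerate}
\item The determinantal and Pl\"ucker-type inequalities describe $\MV(4,2)$ exactly outside an explicit region $\cA$. If a matrix is viewed as a hyperbolic tetrahedron, this covers every flat tetrahedron and every tetrahedron with a right or obtuse dihedral angle.
\item Any nine of the ten mixed areas satisfy no relations other than the consequences of these inequalities. This contains both descriptions above, and it is false for ten.
\item The only further constraint is a lower bound for the areas. We prove a \emph{reverse Pl\"ucker-type inequality}, which bounds the slack in the Pl\"ucker-type inequalities in terms of the areas. With a different constant, the same inequality is sufficient for realizability.
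\item No finite system of polynomial inequalities describes $\MV(4,2)$. So in the plane such a system exists if and only if $n\leq3$.
\item When $n$ is part of the input, deciding membership in $\MV(n,2)$ is NP-hard.
\end{enumerate}

We do not find the exact boundary of $\MV(4,2)$ inside $\cA$, except when three of the sets are segments. In general we locate it only up to the constant factor in (3). Also, (4) concerns systems of simultaneous inequalities and does not exclude descriptions by unions of such systems.

\section{Preliminaries}\label{S:prelim}

By a convex set we mean a nonempty compact convex subset of $\R^2$. It is convenient to use the normalization of intersection theory,
\[
K\cdot L:=2\V(K,L).
\]
This product is symmetric, Minkowski bilinear and monotone under inclusion. It is invariant under translations of each factor and under linear maps of determinant $\pm1$. Write $[a]$ for the segment from $0$ to $a\in\R^2$. Then
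\begin{equation}\label{e:width}
K\cdot K=2\Vol_2(K),\qquad K\cdot[a]=\max_{b\in K-K}|\det(a,b)|,\qquad [a]\cdot[b]=|\det(a,b)|.
\end{equation}
Since the sets can be dilated, $\MV(n,2)$ is also the set of all matrices $v=(K_i\cdot K_j)$. We say that $K_1,\dots,K_n$ \emph{realize} $v$. Let $\cZ_n\subseteq\MV(n,2)$ consist of the matrices realized by zonotopes, that is, by finite Minkowski sums of segments.

A symmetric matrix is \emph{Lorentzian} if its entries are non-negative and it has at most one positive eigenvalue. For a non-negative matrix the eigenvalue condition is equivalent to the determinantal inequalities $(-1)^{|I|}\det v_I\leq0$ for all nonempty principal submatrices $v_I$. Let $\cL_n$ be the set of Lorentzian $n\times n$ matrices. Lowering diagonal entries to smaller non-negative values preserves $\cL_n$. We use two known results.

\begin{thm}\label{T:known}
\textup{(a)} \textup{(\cite{She}; see also \cite[Th 4.1]{BH})} $\MV(n,2)\subseteq\cL_n$.

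\textup{(b)} \textup{(\cite[Th 3.2]{AS})} Every $v\in\MV(4,2)$ satisfies the Pl\"ucker-type inequalities
\[
D_{ij|kl}(v):=v_{ik}v_{jl}+v_{il}v_{jk}-v_{ij}v_{kl}\geq0
\]
for the three partitions $ij|kl$ of $\{1,2,3,4\}$ into pairs.
\end{thm}

Let $\R^{1,3}$ be $\R^4$ with a form $\la\,,\ra$ of signature $(+,-,-,-)$, and let $C$ be one of the two closed convex cones that make up $\{u:\la u,u\ra\geq0\}$. The interior rays of $C$ form hyperbolic $3$-space; for the hyperbolic view of mixed areas see \cite{BG,DF}. We recall three standard facts.

\begin{itemize}
\item[(L1)] If $u,u'\in C$, then $\la u,u'\ra\geq0$. The inequality is strict when $u,u'$ are linearly independent.
\item[(L2)] A subspace $W$ containing two independent vectors of $C$ is non-degenerate, and $W^\perp$ is negative definite. If $\dim W=2$, then the cone $W\cap C$ is generated by two null vectors.
\item[(L3)] For $n\leq4$, the set $\cL_n$ consists of the Gram matrices of $n$-tuples in $C$.
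\end{itemize}
To see (L3), write a nonzero $v\in\cL_n$ as the Gram matrix of $u_1,\dots,u_n\in\R^{1,3}$. The sum $u=\sum u_i$ has $\la u,u\ra>0$, so we may assume $u\in C$. Then $\la u_i,u_i\ra\geq0$ and $\la u_i,u\ra\geq0$ force $u_i\in C$.

The following observation is used throughout. Suppose that the Gram matrix of some vectors in $C$ is realized by zonotopes. Then so is the Gram matrix of any non-negative combinations of these vectors: take the corresponding Minkowski combinations. As a first application, we recall Heine's theorem in the form we need.

\begin{lem}\label{L:Heine}
We have $\cL_3=\cZ_3$. In particular, if two of the vectors $u_1,\dots,u_4\in C$ are linearly dependent, then their Gram matrix lies in $\cZ_4$.
\end{lem}

\begin{proof}
Let $u_1,u_2,u_3\in C$. If they span at most a line, their Gram matrix is realized by dilates of a square. Otherwise, suppose that $u_i$ is not null and pick $u_j$ independent of it. By (L2), $u_i$ is a non-negative combination of $u_j$ and a null vector of $C$, and we replace $u_i$ by that null vector. The span does not change. After at most three steps the Gram matrix $v$ has zero diagonal and, say, $v_{12}>0$. It is then realized by the segments $[a_1],[a_2],[a_3]$, where
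\begin{equation}\label{e:a}
a_1=(1,0),\qquad a_2=(0,v_{12}),\qquad a_j=(-v_{2j}/v_{12},\,v_{1j})\quad\text{for }j\geq3.
\end{equation}
For the second statement, note that one of the four vectors is a non-negative multiple of another.
\end{proof}

\section{Statements of main results}

By Theorem~\ref{T:known}, the space $\MV(4,2)$ is contained in
\[
\cP:=\{v\in\cL_4\,:\,D_{ij|kl}(v)\geq0\text{ for all three partitions}\}.
\]

\begin{defn}
For a symmetric $4\times4$ matrix $v$ put
\[
Q_{ij|kl}(v):=\det v+(v_{ij}^2-v_{ii}v_{jj})(v_{kl}^2-v_{kk}v_{ll})-(v_{ik}v_{jl}-v_{il}v_{jk})^2,
\]
and let $\cA:=\{v\in\cL_4\,:\,Q_{ij|kl}(v)<0\text{ for all three partitions}\}$.
\end{defn}

We will see that each matrix in $\cA$ is nonsingular and defines a hyperbolic tetrahedron with six acute dihedral angles.

\begin{thm}\label{T:exact}
\textup{(a)} We have $\MV(4,2)\setminus\cA=\cP\setminus\cA$, and every matrix in this set is realized by zonotopes.

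\textup{(b)} If $v\in\MV(4,2)$ and $v'\in\cL_4$ is obtained from $v$ by raising diagonal entries, then $v'\in\MV(4,2)$.
\end{thm}

\begin{thm}\label{T:nine}
Under the projection that forgets any one of the ten coordinates, the sets $\cZ_4$, $\MV(4,2)$ and $\cP$ have the same image. In particular, nine numbers $v_{ij}$ with $(i,j)\neq(4,4)$ are mixed areas of four convex sets if and only if the matrix completed by $v_{44}=0$ lies in $\cP$.
\end{thm}

By these two theorems, once the other nine entries are fixed, the only condition missing from $\cP$ is a lower bound on $v_{44}$. To estimate it, put
\[
\rho(v):=\min_{ij|kl}\ v_{ij}v_{kl}\,D_{ij|kl}(v),
\]
and $\tau(v):=\tau_1+\tau_2+\tau_3+\tau_4$, where
\[
\tau_i:=v_{ii}\,v_{jk}v_{jl}v_{kl}\qquad\text{for }\{i,j,k,l\}=\{1,2,3,4\}.
\]
For a non-negative matrix, the Pl\"ucker-type inequalities say exactly that $\rho\geq0$. The next theorem bounds $\rho$ from the other side.

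\begin{thm}\label{T:reverse}
We have
\[
\{v\in\cL_4\,:\,0\leq\rho\leq\tfrac12\,\tau\}\ \subseteq\ \MV(4,2)\ \subseteq\ \{v\in\cL_4\,:\,0\leq\rho\leq\tfrac{17}{8}\,\tau\}.
\]
\end{thm}

We call $\rho\leq\frac{17}{8}\tau$ the \emph{reverse Pl\"ucker-type inequality}. For four segments $\tau=0$, and it becomes the Pl\"ucker relation between their determinants. Its constant cannot be lowered below $4/3$, see Remark~\ref{R:slice}.

\begin{ex}
Let $v_{ii}=1$ and $v_{ij}=c\geq1$ for all $i\neq j$. Then $v\in\cP$, and
\[
Q_{ij|kl}=-2(c-1)^2(c^2-2c-1),\qquad \rho=c^4,\qquad \tau=4c^3 .
\]
So $v$ is realizable for $c\leq1+\sqrt2$ and is not realizable for $c>17/2$. The non-realizable matrix of \cite[Th 5]{She} is the limit of $v/c$ as $c\to\infty$.
\end{ex}

Our last two theorems limit what an exact description can look like.

\begin{thm}\label{T:nonbasic}
For $n\geq4$, the space $\MV(n,2)$ is not the solution set of any finite system of strict or non-strict polynomial inequalities.
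\end{thm}

\begin{thm}\label{T:NP}
Deciding whether a rational symmetric matrix, of arbitrary size $n$, lies in $\MV(n,2)$ is NP-hard under polynomial-time Turing reductions.
\end{thm}

Here is the plan. The main construction is in Section~\ref{S:real}. We first realize every Lorentzian matrix for which a Pl\"ucker-type inequality is an equality. We then reach this case by stretching a tetrahedron along two opposite edges. Theorems~\ref{T:exact} and~\ref{T:nine} follow in Section~\ref{S:nine}. In Section~\ref{S:reverse} we prove Theorem~\ref{T:reverse} by enclosing the four sets in two pairs of parallelograms. Sections~\ref{S:slice} and~\ref{S:NP} contain the proofs of Theorems~\ref{T:nonbasic} and~\ref{T:NP}.

From now on we abbreviate
\[
x=v_{12}v_{34},\qquad y=v_{13}v_{24},\qquad z=v_{14}v_{23},
\]
so that $D_{13|24}=x+z-y$.

\section{Realizing Lorentzian matrices by zonotopes}\label{S:real}

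\subsection{The case of equality}
When $y=x+z$, the off-diagonal entries are realized by four segments. We thicken each segment to a parallelogram inside its own sector of directions, which does not change the off-diagonal entries. The difficulty is to choose the sectors so that all four areas are large enough, and a Perron--Frobenius vector does this. A similar device is used for completely positive matrices in \cite{BeG,DJL}.

\begin{prop}\label{P:equality}
If $v\in\cL_4$ and $D_{13|24}(v)=0$, then $v\in\cZ_4$.
\end{prop}

\begin{proof}
By (L1) and Lemma~\ref{L:Heine} we may assume that all off-diagonal entries are positive. Indices of $v$, and of the numbers $b_i,c_i,w_i$ below, are taken modulo $4$. Put
\[
b_i=v_{i,i+1},\qquad c_i=\frac{v_{i-1,i+1}}{b_{i-1}b_i}.
\]

\emph{Step 1: the weights.} Let $v^0$ be $v$ with its diagonal set to zero. Let $T$ be the symmetric matrix with $T_{ii}=-c_i$, $T_{i,i+1}=1/b_i$ and $T_{i,i+2}=0$. Then
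\[
(Tv^0)_{ij}=\frac{v^0_{i-1,j}}{b_{i-1}}+\frac{v^0_{i+1,j}}{b_i}-c_iv^0_{ij}.
\]
This equals $2$ for $j=i$ and $0$ for $j=i\pm1$. For $j=i+2$ it equals $(x+z-y)/(b_{i-1}b_i)=0$. Hence $(v^0)^{-1}=T/2$.

Let $I=\{i:v_{ii}>0\}$, let $\Delta$ be the diagonal matrix $(v_{ii})_{i\in I}$, and let $E$ be the matrix of the inclusion $\R^I\to\R^4$. The two Schur complements of
\[
\begin{pmatrix}v^0&E\\E^\T&-\Delta^{-1}\end{pmatrix}
\]
are $v^0+E\Delta E^\T=v$ and $-\Delta^{-1}-T_I/2$. Both $v$ and $v^0$ have exactly one positive eigenvalue. Counting the positive eigenvalues of the block matrix in two ways, we see that $2\Delta^{-1}+T_I$ is positive semidefinite.

Conjugating this matrix by the diagonal matrix with entries $(-1)^i$ changes the sign of every off-diagonal entry. We obtain a positive semidefinite matrix $J$ with non-positive off-diagonal entries. The Perron--Frobenius theorem, applied to each irreducible block of $J$, gives a vector $(w_i)_{i\in I}$ with positive entries such that $Jw\geq0$. With $w_i=0$ for $i\notin I$, this reads
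\begin{equation}\label{e:PF}
\frac{2}{v_{ii}}\ \geq\ c_i+\frac{w_{i-1}}{w_ib_{i-1}}+\frac{w_{i+1}}{w_ib_i}\qquad\text{for }i\in I.
\end{equation}

\emph{Step 2: the parallelograms.} Define $a_1,\dots,a_4$ by \eqref{e:a}. Since $y=x+z$, we have $\det(a_i,a_j)=v_{ij}$ for all $1\leq i<j\leq4$. Put $a_0=-a_4$, $a_5=-a_1$, and
\[
d_i=w_{i+1}a_i+w_ia_{i+1}\qquad\text{for }0\leq i\leq4 .
\]
Then $d_4=-d_0$. Hence the nonzero vectors in the sequence
\begin{equation}\label{e:order}
d_0,\ a_1,\ d_1,\ a_2,\ d_2,\ a_3,\ d_3,\ a_4,\ d_4
\end{equation}
turn counterclockwise through an angle of at most $\pi$. For $i\in I$ we compute
\begin{gather*}
\det(d_{i-1},a_i)=w_ib_{i-1},\qquad \det(a_i,d_i)=w_ib_i,\\
\gamma_i:=\det(d_{i-1},d_i)=w_i^2v_{i-1,i+1}+w_{i-1}w_ib_i+w_iw_{i+1}b_{i-1}>0 .
\end{gather*}
Thus $a_i=\alpha_id_{i-1}+\beta_id_i$ with $\alpha_i=w_ib_i/\gamma_i$ and $\beta_i=w_ib_{i-1}/\gamma_i$. The parallelogram $P_i=[\alpha_id_{i-1}]+[\beta_id_i]$ satisfies
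\[
P_i\cdot P_i=2\alpha_i\beta_i\gamma_i=\frac{2w_i^2b_{i-1}b_i}{\gamma_i}\geq v_{ii}
\]
by \eqref{e:PF}. By continuity, there is $t_i\in[0,1]$ such that $K_i=(1-t_i)[a_i]+t_iP_i$ has $K_i\cdot K_i=v_{ii}$. For $i\notin I$ put $K_i=[a_i]$.

Each $K_i$ is a sum of segments $[g]$, where the vectors $g$ are non-negative multiples of $d_{i-1},a_i,d_i$ and add up to $a_i$. Let $i<j$, and let $g$ and $g'$ be such vectors for $K_i$ and $K_j$, respectively. The ordering \eqref{e:order} gives $\det(g,g')\geq0$. Therefore
\[
K_i\cdot K_j=\sum_{g,g'}\det(g,g')=\det(a_i,a_j)=v_{ij}.\qedhere
\]
\end{proof}

\subsection{Stretching two opposite edges}
Let $v$ be the Gram matrix of $u_1,\dots,u_4\in C$. Up to sign, the three terms of $Q_{13|24}$ are
\begin{itemize}
\item the determinant of $v$,
\item the product of the determinants of the diagonal blocks on $\{1,3\}$ and $\{2,4\}$,
\item the square of the determinant of the off-diagonal block.
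\end{itemize}
Hence $Q_{13|24}=0$ if one of the pairs $(u_1,u_3)$, $(u_2,u_4)$ is dependent. Moreover, a change of basis in the span of either pair multiplies $Q_{13|24}$ by a positive number.

Suppose that both pairs are independent. By (L2) there are null vectors $n_1,n_3\in C$ such that the rays of $n_1,u_1,u_3,n_3$ lie in a plane in this order, where $n_i$ may be proportional to $u_i$. Choose $n_2,n_4$ for $u_2,u_4$ in the same way, and let $\hat v$ be the Gram matrix of $n_1,\dots,n_4$. A matrix with zero diagonal has determinant $x^2+y^2+z^2-2(xy+yz+zx)$, and so for such a matrix $Q_{13|24}=-2yD_{13|24}$. Since $\hat v_{13}\hat v_{24}>0$, we conclude that
\begin{equation}\label{e:sign}
Q_{13|24}(v)\geq0\quad\Longleftrightarrow\quad D_{13|24}(\hat v)\leq0 .
\end{equation}

\begin{prop}\label{P:stretch}
If $v\in\cL_4$ satisfies $D_{13|24}(v)\geq0$ and $Q_{13|24}(v)\geq0$, then $v\in\cZ_4$.
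\end{prop}

\begin{proof}
By Lemma~\ref{L:Heine} we may assume that both pairs are independent. The vectors $u_i(t)=(1-t)u_i+tn_i$ lie in $C$ for $t\in[0,1]$. On their Gram matrix, $D_{13|24}$ is non-negative at $t=0$, and it is non-positive at $t=1$ by \eqref{e:sign}. So it vanishes for some $t$, and Proposition~\ref{P:equality} realizes that Gram matrix by zonotopes. Finally, $u_1,u_3$ are non-negative combinations of $u_1(t),u_3(t)$, and $u_2,u_4$ are non-negative combinations of $u_2(t),u_4(t)$.
\end{proof}

\subsection{The acute case}
The next lemma says that $Q_{13|24}<0$ forces an acute dihedral angle at the edge $u_1u_3$.

\begin{lem}\label{L:acute}
Suppose $Q_{13|24}(v)<0$. Let $\Pi$ be the plane spanned by $u_1,u_3$, and let $q_2,q_4$ be the orthogonal projections of $u_2,u_4$ to $\Pi^\perp$. Then $\la q_2,q_4\ra<0$.
\end{lem}

\begin{proof}
Both pairs are independent, since $Q_{13|24}(v)\neq0$. The orthogonal projection of a vector $u$ to $\Pi$ is $(\la u,n_3\ra n_1+\la u,n_1\ra n_3)/\hat v_{13}$. Therefore the projections $m_2,m_4$ of $n_2,n_4$ to $\Pi^\perp$ satisfy
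\[
\hat v_{13}\la m_2,m_4\ra=\hat v_{13}\hat v_{24}-\hat v_{23}\hat v_{14}-\hat v_{12}\hat v_{34}=-D_{13|24}(\hat v).
\]
This is negative by \eqref{e:sign}. Write $u_2=\alpha n_2+\beta n_4$ and $u_4=\alpha'n_2+\beta'n_4$. The coefficients are non-negative, and $\alpha\beta'+\beta\alpha'>0$ by independence. As $\Pi^\perp$ is negative definite,
\[
\la q_2,q_4\ra\leq(\alpha\beta'+\beta\alpha')\la m_2,m_4\ra<0.\qedhere
\]
\end{proof}

\begin{cor}\label{C:foot}
If $v\in\cA$, then the orthogonal projection $p$ of $u_4$ to the span of $u_1,u_2,u_3$ has the form $p=\lambda_1u_1+\lambda_2u_2+\lambda_3u_3$ with all $\lambda_i>0$. Moreover, $\det v\neq0$.
\end{cor}

\begin{proof}
The vector $q_2$ of Lemma~\ref{L:acute} is nonzero, so $u_1,u_2,u_3$ are independent. Since $q_2$ lies in their span,
\[
0>\la q_4,q_2\ra=\la u_4,q_2\ra=\la p,q_2\ra=\lambda_2\la q_2,q_2\ra .
\]
Hence $\lambda_2>0$. The other two partitions give $\lambda_1,\lambda_3>0$.

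If $\det v=0$, then the four vectors are dependent by (L2), and so $u_4=p$. Their linear relation, which is unique up to scaling, then has signs $(+,+,+,-)$. By symmetry it also has signs $(-,+,+,+)$, which is impossible.
\end{proof}

\section{The proofs of Theorems \ref{T:exact} and \ref{T:nine}}\label{S:nine}

\begin{proof}[Proof of Theorem~\ref{T:exact}]
(a) We know that $\MV(4,2)\subseteq\cP$. If $v\in\cP\setminus\cA$, then after renumbering $Q_{13|24}(v)\geq0$, and Proposition~\ref{P:stretch} applies.

(b) All matrices obtained on the way from $v$ to $v'$ are Lorentzian, so we may assume that only $v_{44}$ is raised. The off-diagonal entries are unchanged, hence $v'\in\cP$. By (a) we may assume that $v'\in\cA$.

Apply Corollary~\ref{C:foot} to $v'$. Let $K_1,\dots,K_4$ realize $v$, and put $H=\lambda_1K_1+\lambda_2K_2+\lambda_3K_3$. Then
\[
H\cdot K_j=\la p,u_j\ra=v_{j4}\quad\text{for }j\leq3,\qquad H\cdot H=\la p,p\ra\geq v'_{44},
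\]
where the last inequality holds by (L2). Replacing $K_4$ by $(1-t)K_4+tH$ therefore changes only the entry $v_{44}$, and for some $t\in[0,1]$ this entry equals $v'_{44}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:nine}]
Let $v\in\cP$. We must change the forgotten entry so that the matrix lies in $\cZ_4$. By Theorem~\ref{T:exact}(a) we may assume that $v\in\cA$. By symmetry, the forgotten entry is $v_{44}$ or $v_{24}$.

In the first case, realize the Gram matrix of $u_1,u_2,u_3$ by zonotopes $K_1,K_2,K_3$ using Lemma~\ref{L:Heine}. Then take $K_4=\lambda_1K_1+\lambda_2K_2+\lambda_3K_3$ with the coefficients of Corollary~\ref{C:foot}.

In the second case we open the dihedral angle at the edge $u_1u_3$. In the notation of Lemma~\ref{L:acute}, let $R_\theta$ be the isometry that fixes $\Pi$ pointwise and rotates $\Pi^\perp$ through the angle $\theta$. It preserves $C$. So the Gram matrix $v(\theta)$ of $u_1,u_2,u_3,R_\theta u_4$ is Lorentzian, and it differs from $v$ only in $v_{24}$.

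Choose $\theta_1>0$ with $\la q_2,R_{\theta_1}q_4\ra=0$. Then $Q_{13|24}(v(\theta_1))\geq0$ by Lemma~\ref{L:acute}. If $D_{13|24}(v(\theta_1))\geq0$, then $v(\theta_1)\in\cZ_4$ by Proposition~\ref{P:stretch}. Otherwise $D_{13|24}(v(\theta))=0$ for some $\theta\in[0,\theta_1]$, and $v(\theta)\in\cZ_4$ by Proposition~\ref{P:equality}.

The last statement of the theorem follows because lowering $v_{44}$ to zero preserves $\cP$.
\end{proof}

\section{The reverse Pl\"ucker-type inequality}\label{S:reverse}

We begin with some identities for a non-negative symmetric matrix $v$. If $y\geq x,z$, then
\[
x(y+z-x)-y(x+z-y)=(y-x)(x+y-z)\geq0,
\]
and similarly with $x$ and $z$ exchanged. So in this case
\begin{equation}\label{e:rho}
\rho=y(x+z-y)=xz-(y-x)(y-z)\leq xz .
\end{equation}
Thus, in general, $\rho$ is at most the product of any two of $x,y,z$. Next, directly from the definition,
\begin{equation}\label{e:tau}
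\tau_1\tau_3=v_{11}v_{33}v_{24}^2\,xz,\qquad \tau_1\tau_2=v_{11}v_{22}v_{34}^2\,yz,\qquad \tau_1\tau_4=v_{11}v_{44}v_{23}^2\,xy,
\end{equation}
and similarly for the other three pairs.

\subsection{Necessity}
Circumscribed parallelograms appear in \cite[Sec 4.2]{AS}, in the case when one of the sets is a segment. Here we choose them by a maximality condition. For convex sets $K,L$ put
\[
s(K,L)=\max\{|\det(a,b)|\,:\,a\in K-K,\ b\in L-L\}.
\]
By monotonicity, $s(K,L)\leq K\cdot L$. If $s(K,L)=0$, then one set is a point or the two are parallel segments, so $K\cdot L=0$.

\begin{lem}\label{L:frame}
Suppose that $s=s(K,L)>0$ is attained at $a\in K-K$ and $b\in L-L$. Put $\delta=(K\cdot[a])/s$ and $\delta'=(L\cdot[b])/s$. Then, up to translations,
\[
[a]\subseteq K\subseteq[a]+\delta[b],\qquad [b]\subseteq L\subseteq[b]+\delta'[a].
\]
Moreover, $\delta s\leq K\cdot K$, $\ \delta's\leq L\cdot L$, and $K\cdot L\leq(1+\delta\delta')s\leq3s$.
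\end{lem}

\begin{proof}
A translate of $[a]$ lies in $K$ by convexity, and so $\delta s\leq K\cdot K$. By \eqref{e:width} and maximality, $K\cdot[b]=s$. Hence the parallelogram circumscribed about $K$ with sides parallel to $a$ and $b$ is a translate of $[a]+\delta[b]$. The same argument applies to $L$. It follows that
\[
K\cdot L\leq[a]\cdot L+\delta\,[b]\cdot L=s+\delta\delta's .
\]
Finally, $K-K$ contains a vector $\alpha a+\delta b$ with $|\alpha|\leq1$, and $L-L$ contains a vector $\delta'a+\beta b$ with $|\beta|\leq1$. Maximality gives $|\alpha\beta-\delta\delta'|\leq1$, so $\delta\delta'\leq2$.
\end{proof}

\begin{prop}\label{P:necessary}
Every $v\in\MV(4,2)$ satisfies $\rho\leq\frac{17}{8}\tau$.
\end{prop}

\begin{proof}
Let $K_1,\dots,K_4$ realize $v$, and suppose that $\rho>\frac{17}{8}\tau$. Then $x,y,z>0$, so all $s_{ij}=s(K_i,K_j)$ with $i\neq j$ are positive. Renumber the sets so that $s_{13}s_{24}$ is the largest of the three products $s_{ij}s_{kl}$.

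Apply Lemma~\ref{L:frame} to the pairs $(K_1,K_3)$ and $(K_2,K_4)$. We get vectors $a_i$ and numbers $\delta_i$ such that, up to translations,
\[
[a_i]\subseteq K_i\subseteq[a_i]+\delta_i[a_{i+2}],\qquad \delta_i\leq v_{ii}/s_{i,i+2},
\]
with indices modulo $4$. Let $c_{ij}=|\det(a_i,a_j)|\leq s_{ij}$. By the Pl\"ucker relation for four vectors in the plane, the largest of the three products $c_{ij}c_{kl}$ is the sum of the other two. By our numbering the largest is $c_{13}c_{24}=s_{13}s_{24}$. Hence
\begin{equation}\label{e:Ptolemy}
c_{12}c_{34}+c_{14}c_{23}=s_{13}s_{24}\leq y .
\end{equation}

By monotonicity,
\[
v_{12}\leq[a_1]\cdot K_2+\delta_1[a_3]\cdot K_2\leq c_{12}+\delta_2v_{14}+\delta_1v_{23}.
\]
In the same way,
\[
v_{34}\leq c_{34}+\delta_3v_{14}+\delta_4v_{23},\qquad
v_{14}\leq c_{14}+\delta_1v_{34}+\delta_4v_{12},\qquad
v_{23}\leq c_{23}+\delta_2v_{34}+\delta_3v_{12}.
\]
Put
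\[
F=\delta_1v_{23}v_{34}+\delta_2v_{14}v_{34}+\delta_3v_{12}v_{14}+\delta_4v_{12}v_{23}.
\]
Then $x-c_{12}c_{34}\leq(v_{12}-c_{12})v_{34}+(v_{34}-c_{34})v_{12}\leq F$, and similarly $z-c_{14}c_{23}\leq F$. Together with \eqref{e:Ptolemy} this gives $x+z-y\leq2F$. With $\kappa=v_{13}/s_{13}$ and $\kappa'=v_{24}/s_{24}$ we obtain
\begin{equation}\label{e:kappa}
\rho\leq2yF\leq2\kappa(\tau_1+\tau_3)+2\kappa'(\tau_2+\tau_4).
\end{equation}

It remains to bound $\kappa$ and $\kappa'$. By \eqref{e:tau} and the inequalities $\rho\leq xy$ and $\rho\leq yz$,
\[
\frac{v_{11}v_{33}}{v_{13}^2}=\frac{\tau_1\tau_3}{xy^2z}\leq\frac{\tau^2}{4\rho^2}<\frac{16}{289}.
\]
Lemma~\ref{L:frame} now gives $\kappa\leq1+\delta_1\delta_3<1+\frac{16}{289}\kappa^2$, that is, $(16\kappa-17)(\kappa-17)>0$. The lemma also gives $\kappa\leq3$, so $\kappa<17/16$. Likewise $\kappa'<17/16$. Then \eqref{e:kappa} yields $\rho\leq\frac{17}{8}\tau$, a contradiction.
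\end{proof}

\subsection{Sufficiency}

\begin{proof}[Proof of Theorem~\ref{T:reverse}]
The second inclusion follows from Theorem~\ref{T:known} and Proposition~\ref{P:necessary}. For the first, let $v\in\cL_4$ with $0\leq\rho\leq\tau/2$, and renumber so that $y\geq x,z$. If $\rho=0$, then $y=x+z$ by \eqref{e:rho}, and Proposition~\ref{P:equality} applies.

Let $\rho>0$, so that $x,y,z>0$. Multiplying the diagonal by $2\rho/\tau\leq1$ keeps the matrix Lorentzian and does not change $\rho$. By Theorem~\ref{T:exact}(b) it suffices to realize the new matrix. So we may assume that $\tau=2\rho$.

Expanding the determinant, we have
\[
\det v=x^2+y^2+z^2-2(xy+yz+zx)+2\tau-\sum_{i<j}v_{ij}^2v_{kk}v_{ll}+v_{11}v_{22}v_{33}v_{44},
\]
where $\{k,l\}$ is the complement of $\{i,j\}$. Using \eqref{e:rho} and \eqref{e:tau}, we get
\[
Q_{13|24}=2\tau-2\rho-\frac{2(\tau_1\tau_3+\tau_2\tau_4)}{xz}-\frac{\tau_1\tau_2+\tau_3\tau_4}{yz}-\frac{\tau_1\tau_4+\tau_2\tau_3}{xy}+2v_{11}v_{22}v_{33}v_{44}.
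\]
All three denominators are at least $xz$. The numerators add up to
\[
2\tau_1\tau_3+2\tau_2\tau_4+(\tau_1+\tau_3)(\tau_2+\tau_4)\leq\tau^2/2=2\rho^2 .
\]
Therefore $Q_{13|24}\geq2\rho\,(1-\rho/(xz))$, which is non-negative by \eqref{e:rho}. Proposition~\ref{P:stretch} finishes the proof.
\end{proof}

\section{Three segments and a convex set}\label{S:slice}

We now compute a four-dimensional section of $\MV(4,2)$ exactly. The triangle that appears here is the extremal one in the lattice width inequality of Fejes T\'oth and Makai \cite{FM}.

\begin{prop}\label{P:slice}
Let $r,\alpha_1,\alpha_2,\alpha_3\in\R$ and $e=\alpha_1\alpha_2+\alpha_2\alpha_3+\alpha_3\alpha_1$. The matrix
\[
\begin{pmatrix}
0&1&1&\alpha_2+\alpha_3\\
1&0&1&\alpha_1+\alpha_3\\
1&1&0&\alpha_1+\alpha_2\\
\alpha_2+\alpha_3&\alpha_1+\alpha_3&\alpha_1+\alpha_2&r
\end{pmatrix}
\]
lies in $\MV(4,2)$ if and only if $\alpha_1,\alpha_2,\alpha_3\geq0$ and
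\[
\min\{e,\ 2\alpha_1(\alpha_2+\alpha_3),\ 2\alpha_2(\alpha_1+\alpha_3),\ 2\alpha_3(\alpha_1+\alpha_2)\}\ \leq\ r\ \leq\ 2e .
\]
\end{prop}

\begin{proof}
In any realization the first three sets are segments. After translations and a linear map of determinant $\pm1$, they are $[d_1],[d_2],[d_3]$ with $d_1=(1,0)$, $d_2=(1,1)$, $d_3=(0,1)$.

Let $H$ be the possibly degenerate hexagon circumscribed about $K_4$ whose consecutive edge vectors are $\ell_1d_1,\ell_2d_2,\ell_3d_3,-\ell_4d_1,-\ell_5d_2,-\ell_6d_3$, with $\ell_k\geq0$. These vectors add up to zero, and $H\cdot[d_i]=K_4\cdot[d_i]$. It follows that
\[
(\ell_1,\dots,\ell_6)=(\alpha_1+t,\ \alpha_2-t,\ \alpha_3+t,\ \alpha_1-t,\ \alpha_2+t,\ \alpha_3-t)
\]
for some $t$ with $|t|\leq\min\alpha_i$. A direct computation gives $H\cdot H=2e-2t^2$. This proves that $\alpha_i\geq0$ and $r\leq2e$.

The set $K_4$ contains a point on each edge of $H$. Let the $k$-th point lie at the fraction $s_k\in[0,1]$ of the $k$-th edge. The convex hull of these six points is obtained from $H$ by cutting off six triangles, so
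\[
r\geq2e-2t^2-\sum_{k\bmod 6}(1-s_k)s_{k+1}\ell_k\ell_{k+1}.
\]
The sum is affine in each $s_k$, so it is largest when all $s_k\in\{0,1\}$. It is then a sum of terms $\ell_k\ell_{k+1}$ over a set of pairwise non-adjacent vertices of $H$. A maximal such set consists of three alternate vertices or of two opposite ones. In the first case the sum is $e-3t^2$. In the second case it is $2\alpha_i\alpha_j-2t^2$ for some $i\neq j$. Hence $r\geq e+t^2$ or $r\geq2e-2\alpha_i\alpha_j$, which proves the lower bound.

Conversely, let all $\alpha_i\geq0$ and take $H$ with $t=0$. Cutting off alternate or opposite vertices gives a triangle and three parallelograms that meet every edge of $H$. They attain the four values in the minimum. Their Minkowski convex combinations with $H$ attain all values up to $2e$.
\end{proof}

The minimum in Proposition~\ref{P:slice} creates a reentrant corner. We rule out a system of inequalities by the usual sign change argument, cf.\ \cite{ABR}.

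\begin{proof}[Proof of Theorem~\ref{T:nonbasic}]
Consider the affine plane of matrices from Proposition~\ref{P:slice} with $\alpha_1=\alpha$ and $\alpha_2=\alpha_3=1$, padded by zero rows and columns if $n>4$. It meets $\MV(n,2)$ in
\[
S=\{(\alpha,r)\,:\,\alpha\geq0,\ \ \min\{4\alpha,\,2\alpha+1\}\leq r\leq4\alpha+2\}.
\]
The line $r=4\alpha$ bounds $S$ from below for $0<\alpha<1/2$, and it runs through the interior of $S$ for $\alpha>1/2$.

Suppose that $S$ is defined by finitely many conditions $f_k\geq0$ or $f_k>0$. We may discard the polynomials that vanish identically on the plane. Write $f_k=(r-4\alpha)^{m_k}g_k$, where $g_k$ does not vanish identically on the line. Pick a point of the line with $0<\alpha<1/2$ at which no $g_k$ vanishes. The points just above it are in $S$ and those just below are not, so some $m_k$ is odd. Now pick a point of the line with $\alpha>1/2$ and $g_k\neq0$. Then $f_k$ takes negative values arbitrarily close to this interior point of $S$, a contradiction.
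\end{proof}

\begin{rem}\label{R:slice}
For the matrix in Proposition~\ref{P:slice} we have $Q_{14|23}=2r-4\alpha_1(\alpha_2+\alpha_3)$, and symmetrically for the other two partitions. So the three parallelograms attain exactly the thresholds $Q=0$. For $\alpha_1=\alpha_2=\alpha_3=1$, the matrix lies in $\cP\cap\cA$ when $0\leq r<4$, and among these values it is realizable when $r\geq3$. Thus $\cP\cap\cA$ contains both realizable and non-realizable matrices. At $r=3$ we have $\rho=4$ and $\tau=3$, so the best constant in the reverse Pl\"ucker-type inequality lies between $4/3$ and $17/8$. We do not know its value. Nor do we know whether $\cZ_4=\cP\setminus\cA$.
\end{rem}

\section{Recognizing mixed area matrices}\label{S:NP}

A symmetric matrix is \emph{completely positive} if it is a sum of matrices $cc^\T$ with $c\geq0$. Such $m\times m$ matrices form a closed convex cone $\mathcal{CP}_m$. Distances between matrices are measured in the Frobenius norm. We use the following result.

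\begin{thm}[Dickinson and Gijben \cite{DG}]\label{T:DG}
The weak membership problem for $\mathcal{CP}_m$ is NP-hard under Turing reductions. In this problem one is given a rational symmetric matrix $\Gamma$ and a rational $\varepsilon>0$. One must correctly assert either that $\Gamma$ is within distance $\varepsilon$ of $\mathcal{CP}_m$, or that the closed $\varepsilon$-ball around $\Gamma$ is not contained in $\mathcal{CP}_m$.
\end{thm}

Let $K\subseteq[0,R]^2$ be a convex set that meets all four sides of the square. For $s>0$, let $X_K(s)$ be the first coordinate of a point $(\xi_1,\xi_2)\in K$ that minimizes $s\xi_1+\xi_2$. This point is unique for almost all $s$. The function $X_K$ is non-negative, and it is additive under Minkowski sums.

The region between $K$ and the corner $(0,0)$ lies under the graph of a convex function $f$ that decreases to $0$. Up to null sets, $-f'(\xi)>s$ exactly when $\xi<X_K(s)$. So this region has area
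\[
\int f(\xi)\,d\xi=-\int\xi f'(\xi)\,d\xi=\frac12\int_0^\infty X_K(s)^2\,ds .
\]
Define $X_K^1,\dots,X_K^4$ in this way at the four corners. For two such sets $K,L$, the area formula applied to $K$, $L$ and $K+L$ gives
\begin{equation}\label{e:corners}
K\cdot L=2R^2-\sum_{\nu=1}^4\int_0^\infty X_K^\nu X_L^\nu\,ds .
\end{equation}

For a symmetric $m\times m$ matrix $\Gamma$ and $R>0$, let $v(\Gamma,R)$ be the symmetric matrix of size $m+2$ with entries
\[
v_{ij}=2R^2-\Gamma_{ij},\qquad v_{i,m+1}=v_{i,m+2}=R\qquad\text{for }i,j\leq m,
\]
and with $v_{m+1,m+1}=v_{m+2,m+2}=0$ and $v_{m+1,m+2}=1$.

\begin{proof}[Proof of Theorem~\ref{T:NP}]
Given $\Gamma$ and $\varepsilon$, put
\[
N=\binom{m+1}{2},\qquad \eta=\frac{\varepsilon}{4m(|\tr\Gamma|+m\varepsilon)},\qquad R=1+N|\Gamma_{11}|\,\eta^{-N-2}.
\]
These numbers can be computed in polynomial time. By Theorem~\ref{T:DG} it is enough to prove two claims.

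\emph{Claim 1: if $v(\Gamma,R)\in\MV(m+2,2)$, then $\Gamma\in\mathcal{CP}_m$.} After translations and a linear map of determinant $\pm1$, the last two sets are the coordinate unit segments. The other sets then lie in $[0,R]^2$ and meet all its sides. By \eqref{e:corners}, $\Gamma$ is a sum of integrals of matrices $cc^\T$ with $c\geq0$.

\emph{Claim 2: if the $\varepsilon$-ball around $\Gamma$ lies in $\mathcal{CP}_m$, then $v(\Gamma,R)\in\MV(m+2,2)$.} We first show that $\Gamma$ belongs to the closed convex cone generated by the matrices $cc^\T$ with $c\in[\eta,1]^m$. Otherwise there is a symmetric $Y$ of norm $1$ that is non-negative on this cone and has $\tr(Y\Gamma)<0$. For a unit vector $c\geq0$, raising its entries below $\eta$ to $\eta$ changes $cc^\T$ by at most $3m\eta$ in norm. Hence $\tr(YG)\geq-3m\eta\tr G$ for all $G\in\mathcal{CP}_m$. Taking $G=\Gamma-\varepsilon Y$ gives
\[
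-\varepsilon>\tr(YG)\geq-3m\eta\,(|\tr\Gamma|+m\varepsilon)=-\tfrac34\varepsilon,
\]
a contradiction.

By Carath\'eodory's theorem, $\Gamma=\sum_{k=1}^Nt_kc_kc_k^\T$ with $c_k\in[\eta,1]^m$ and $0\leq t_k\leq\Gamma_{11}\eta^{-2}$. Lay out consecutive intervals of lengths $t_k\eta^{-2k}$ on $[0,\infty)$, starting at $0$. Let $X_i$ equal $\eta^k(c_k)_i$ on the $k$-th interval and $0$ after the last one. Each $X_i$ is non-increasing, and
\[
X_i\leq R,\qquad \int X_i\leq R,\qquad \int X_iX_j=\Gamma_{ij}.
\]
Put
\[
K_i=\Big\{(\xi_1,\xi_2)\in[0,R]^2\,:\,s\xi_1+\xi_2\geq\int_0^sX_i\ \text{ for all }s>0\Big\}.
\]
This set contains the three corners of the square other than $(0,0)$. By concavity of $s\mapsto\int_0^sX_i$, it also contains the points $\big(X_i(s),\int_0^sX_i-sX_i(s)\big)$, and so $X_{K_i}=X_i$ almost everywhere. By \eqref{e:corners}, the sets $K_1,\dots,K_m$ and the two coordinate unit segments realize $v(\Gamma,R)$.
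\end{proof}

\end{document}
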